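\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{\bf Removable linkages in highly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:}
A digraph on more than $k$ vertices is strongly $k$-connected if deleting fewer than $k$ vertices always leaves a strongly connected digraph. Let $\delta^0(D)$ be the least in- or out-degree of a digraph $D$. We prove the following. Suppose that $D$ is strongly $(k+m)$-connected and $\delta^0(D)\ge 3(k+m-1)$. Then any $m$ ordered pairs of vertices can be joined by arc-disjoint directed paths such that deleting their arcs leaves a strongly $k$-connected digraph. The connectivity $k+m$ is best possible for all $k$ and $m$. In particular, strong $3(k+m-1)$-connectivity alone suffices. This gives a vertex-connectivity version of a theorem of Mader [Combinatorica 1 (1981) 385--386], and a directed version of the path removal theorem of Kawarabayashi, Lee, Reed and Wollan [J. Combin. Theory Ser. B 98 (2008) 972--979].}

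\vspace{1ex}
{\noindent\small{\bf Keywords:} digraph, connectivity, linkage, partition}

\vspace{1ex}
{\noindent\small{\bf AMS subject classifications.} 05C20, 05C38, 05C40}

\section{Introduction}

A digraph $D$ is \emph{strongly $k$-connected} if $|V(D)|>k$ and $D-S$ is strongly connected for every set $S$ of fewer than $k$ vertices. It is \emph{$k$-arc-connected} if it stays strongly connected whenever fewer than $k$ arcs are deleted. The \emph{minimum semidegree} $\delta^0(D)$ is the least in- or out-degree of a vertex of $D$.

A basic question about a highly connected digraph is whether it can be divided into highly connected parts. For vertex partitions of tournaments the answer is yes, by K\"uhn, Osthus and Townsend \cite{KOT}, and Gir\~ao and Letzter \cite{GL} found a linear bound. Kim, K\"uhn and Osthus \cite{KKO} showed that the arcs between two parts can be made to form a highly connected digraph too. Qi, Yan and Zhou \cite{QYZ} extended this to digraphs in which every vertex has few non-neighbors, with parts of prescribed order. Jian, Gao and Zhou \cite{JGZ} recently obtained a partition theorem with a linear bound for these digraphs.

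The proofs in \cite{KKO,KOT,QYZ} rest on disjoint paths with prescribed ends. General digraphs behave much worse. Thomassen \cite{T} showed that no amount of strong connectivity guarantees two vertex-disjoint paths with prescribed ends. For general digraphs it is therefore natural to divide the arcs, and to ask which structures can be deleted without destroying high connectivity. For arc-connectivity there are two fundamental results.

\begin{theorem}[Mader \cite{M81}]\label{thm:mader}
Let $s,t$ be vertices of a $(k+1)$-arc-connected digraph $D$. Then $D$ has an $(s,t)$-path $P$ such that $D-A(P)$ is $k$-arc-connected.
\end{theorem}

\begin{theorem}[Bang-Jensen, Jian, Lu and Wang \cite{BJLW}]\label{thm:bjlw}
Every $3k$-arc-connected digraph has $k$ arc-disjoint strongly connected spanning subdigraphs.
\end{theorem}

Neither theorem controls vertex-connectivity. We know of no earlier analogue of Theorem \ref{thm:mader} for vertex-connectivity in general digraphs, even one in which the remainder need only be strongly $2$-connected. We prove such an analogue for every $k$ and any number of paths.

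\begin{theorem}\label{thm:main}
Let $k,m\ge1$, and let $D$ be a strongly $(k+m)$-connected digraph with $\delta^0(D)\ge 3(k+m-1)$. Let $(s_1,t_1),\dots,(s_m,t_m)$ be ordered pairs of vertices of $D$. Then $D$ has arc-disjoint paths $P_1,\dots,P_m$ with the following properties.

\noindent(1) $P_i$ is an $(s_i,t_i)$-path for each $i$.

\noindent(2) $D-\bigcup_{i=1}^m A(P_i)$ is strongly $k$-connected.

\noindent In particular, such paths exist in every strongly $3(k+m-1)$-connected digraph.
\end{theorem}

The connectivity $k+m$ cannot be lowered, however large the semidegree is. Take two large disjoint complete digraphs on sets $X$ and $Y$. Add all arcs from $Y$ to $X$ and a matching of $k+m-1$ arcs from $X$ to $Y$. The result is strongly $(k+m-1)$-connected, but $m$ arc-disjoint paths from $X$ to $Y$ leave at most $k-1$ arcs from $X$ to $Y$.

Theorem \ref{thm:main} also yields partitions into spanning parts. We use the following theorem of Mader \cite{M85}, in the manner of Cheriyan and Thurimella \cite{CT}. Let $B(D)$ be the bipartite graph with vertices $v^+,v^-$ for $v\in V(D)$ and an edge $u^+v^-$ for each arc $uv$. If $D$ is strongly $K$-connected and $\delta^0(D)>K$, then the arcs $e$ for which $D-e$ is not strongly $K$-connected form a forest in $B(D)$.

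\begin{corollary}\label{cor}
Let $k,m,d,n$ be positive integers with $d\ge 3(k+m)$ and $dm\ge 6n$. Let $D$ be a strongly $(k+m)$-connected digraph of order $n$ with $\delta^0(D)\ge 2d$. Then $D$ has two arc-disjoint spanning subdigraphs, one strongly connected and the other strongly $k$-connected. In particular, this holds if $D$ is strongly $6(k+\lceil\sqrt{2n}\,\rceil)$-connected.
\end{corollary}

\begin{proof}
The edges of a bipartite graph can be $2$-colored so that the two color degrees differ by at most one at each vertex. Applying this to $B(D)$ splits $A(D)$ into sets $A_1,A_2$, each of minimum semidegree at least $d$. Choose a minimal $C\subseteq A_1$ such that $D'=(V(D),A_2\cup C)$ is strongly $(k+m)$-connected. By Mader's theorem, $|C|<2n$.

Let $F=(V(D),A_1\setminus C)$, and let $S$ be a strong component of $F$ which no arc of $F$ enters. A vertex of $S$ has in-degree less than $|S|$ in $F$, so more than $d-|S|$ arcs of $C$ end in $S$. Hence there are at most $(n+|C|)/d<m/2$ such components. The same bound holds for the components which no arc of $F$ leaves.

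Pick one vertex from each component of either kind, and arrange these vertices cyclically. Apply Theorem \ref{thm:main} to $D'$ and the consecutive pairs. The resulting paths together with $F$ form a strongly connected spanning subdigraph, and the rest of $D'$ is strongly $k$-connected. For the last assertion take $m=\lceil\sqrt{2n}\,\rceil$ and $d=3(k+m)$.
\end{proof}

More is known for undirected graphs. Motivated by the path removal conjecture of Lov\'asz, Kawarabayashi, Lee, Reed and Wollan \cite{KLRW} proved that any two vertices of a $(1600k^4+k+2)$-connected graph are joined by a path whose edges can be deleted leaving a $k$-connected graph. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} showed that connectivity $k^2+3k+5$ allows one to delete the edges of a spanning tree, as Kriesell had conjectured for some function of $k$. See \cite{BBY} for refinements. The proofs in \cite{BBY,GJKV} use rigidity matroids, which do not see directions.

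Section 2 introduces cuts and the inequalities we need. Theorem \ref{thm:main} is proved in the four subsections of Section 3, and Section 4 states what remains open.

\section{Preliminaries and tools}

\subsection{Basic terminology}

Digraphs are finite and have no loops or parallel arcs, but opposite arcs are allowed. Paths are directed. From now on all digraphs have the same vertex set $V$, apart from paths and induced subdigraphs.

Following Frank and Jord\'an \cite{FJ}, we describe vertex-connectivity by pairs of sets. A \emph{cut} is an ordered pair $\pi=(X(\pi),Y(\pi))$ of disjoint subsets of $V$. It is \emph{proper} if both sets are nonempty. Its \emph{wall} is $W(\pi)=V\setminus(X(\pi)\cup Y(\pi))$. An arc \emph{crosses} $\pi$ if its tail is in $X(\pi)$ and its head is in $Y(\pi)$. The \emph{value} of $\pi$ in a digraph $H$ is
\[
f_H(\pi)=|W(\pi)|+|\{e\in A(H): e\text{ crosses }\pi\}|.
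\]
Write $\pi\le\rho$ if $X(\pi)\subseteq X(\rho)$ and $Y(\pi)\supseteq Y(\rho)$. The cuts form a lattice, with
\[
\pi\wedge\rho=(X(\pi)\cap X(\rho),\,Y(\pi)\cup Y(\rho)),\qquad
\pi\vee\rho=(X(\pi)\cup X(\rho),\,Y(\pi)\cap Y(\rho)).
\]
For cuts $\alpha,\omega,\sigma$, put
\[
\cL(\alpha)=\{\pi\le\alpha:X(\pi)\ne\emptyset\},\qquad
\cU(\omega)=\{\pi\ge\omega:Y(\pi)\ne\emptyset\},
\]
and let $\omega_\sigma=(X(\omega),Y(\omega)\setminus Y(\sigma))$. Thus $\omega_\sigma\ge\omega$, and $\cU(\omega_\sigma)$ consists of the cuts $\pi\in\cU(\omega)$ with $Y(\pi)\cap Y(\sigma)=\emptyset$. If $\sigma\le\mu$, then $(\omega_\mu)_\sigma=\omega_\sigma$.

An arc is \emph{$(\alpha,\omega)$-inner} if both its ends are in $X(\alpha)$ or both are in $Y(\omega)$. Note that no $(\sigma,\omega_\sigma)$-inner arc has its head in $Y(\sigma)$. For a family $\mathcal T$ of cuts, let $p(\mathcal T)$ be the largest number of cuts $\pi\in\mathcal T$ whose sets $X(\pi)$ are pairwise disjoint.

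Every statement has a \emph{dual}, obtained by reversing all arcs and exchanging the two sets of every cut. This reverses the order of cuts and exchanges $\cL$ with $\cU$.

\subsection{Some lemmas}

\begin{lemma}\label{lem:basic}
Let $H$ be a digraph and let $\pi,\rho$ be cuts.

\noindent(i) $f_H(\pi)+f_H(\rho)\ge f_H(\pi\wedge\rho)+f_H(\pi\vee\rho)$.

\noindent(ii) If $v\in Y(\pi)$, then $f_H(\pi)\ge d^-_H(v)-|Y(\pi)|+1$.

\noindent(iii) If $|V|>k$, then $H$ is strongly $k$-connected if and only if $f_H\ge k$ on all proper cuts.
\end{lemma}

\begin{proof}
In (i), the walls contribute equally to both sides, and each arc crosses at least as many of $\pi,\rho$ as of $\pi\wedge\rho,\pi\vee\rho$. For (ii), every in-neighbor of $v$ outside $Y(\pi)$ lies in the wall or sends a crossing arc to $v$.

For (iii), if $H-S$ is not strongly connected, then some proper cut with wall $S$ has no crossing arc. Conversely, let $H$ be strongly $k$-connected and let $\pi$ be proper. Menger's theorem gives $k$ internally disjoint paths from a vertex of $X(\pi)$ to a vertex of $Y(\pi)$. Each contains a wall vertex or a crossing arc.
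\end{proof}

The next lemma bounds the harm done by deleting arcs on one side of a cut.

\begin{lemma}\label{lem:uncross}
Let $G,G'$ be digraphs and let $\sigma$ be a cut. Suppose that no arc of $A(G)\setminus A(G')$ has its head in $Y(\sigma)$, and that $f_{G'}\ge f_{G'}(\sigma)$ on $\cL(\sigma)$. Then $f_{G'}(\rho)\ge f_G(\rho\vee\sigma)$ for every cut $\rho$ with $X(\rho)\cap X(\sigma)\ne\emptyset$.
\end{lemma}

\begin{proof}
Since $\rho\wedge\sigma\in\cL(\sigma)$, Lemma \ref{lem:basic}(i) gives $f_{G'}(\rho)\ge f_{G'}(\rho\vee\sigma)$. No arc of $A(G)\setminus A(G')$ crosses $\rho\vee\sigma$, so the latter value is at least $f_G(\rho\vee\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\textbf{Outline of the proof.} It is enough to treat one path. Start with any $(s,t)$-path $P$ and take a cut of least value in $D-A(P)$. If this value is too small, then $P$ crosses the cut at least twice. We shortcut $P$ on one side of the cut, and use induction to repair the damage done by the shortcut. This general plan comes from \cite[Lemma 3.5]{BJLW}, where it is carried out for arc-connectivity. Walls cause three new difficulties.

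$\bullet$ A discarded piece of $P$ may pass from one side of a cut to the other through the wall, so restoring its arcs need not raise the value. We therefore shortcut inside a carefully chosen smaller cut, below which every cut has a spare unit (Step 1 of Claim \ref{cl:sweep}).

$\bullet$ The repair may use arcs that start in the wall, and these can harm cuts outside the region being repaired. We show that each harmed cut lies above a cut whose value was already as small (Definition \ref{def:safe}). This is the main use of the semidegree condition.

$\bullet$ As a result, cuts of least value can grow and multiply. We measure progress by the parameter $p$, and keep certain discarded arcs out of the count until a whole region has been cleared (Step 2 of Claim \ref{cl:sweep}).

Throughout this section, fix $k\ge1$ and distinct vertices $s,t$. The letters $a,b,\gamma$ denote integers in $\{0,\dots,k\}$.

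\subsection{Safe changes}

\begin{definition}\label{def:safe}
A digraph $G'$ is \emph{$(\alpha,\omega)$-safe over} $G$ if, for every cut $\rho$ with $\emptyset\ne X(\rho)\subseteq V\setminus X(\alpha)$ and $f_{G'}(\rho)<k$, there is a cut $\rho^*$ with
\[
X(\rho^*)\ne\emptyset,\qquad \rho\wedge\omega\le\rho^*\le\rho,\qquad f_G(\rho^*)\le f_{G'}(\rho).
\]
Dually, $G'$ is \emph{$(\alpha,\omega)$-cosafe over} $G$ if, for every cut $\rho$ with $\emptyset\ne Y(\rho)\subseteq V\setminus Y(\omega)$ and $f_{G'}(\rho)<k$, there is a cut $\rho^*$ with
\[
Y(\rho^*)\ne\emptyset,\qquad \rho\le\rho^*\le\rho\vee\alpha,\qquad f_G(\rho^*)\le f_{G'}(\rho).
\]
\end{definition}

Both relations are transitive and hold when $G\subseteq G'$. Both remain true when $\alpha$ is replaced by a larger cut and $\omega$ by a smaller one.

\begin{definition}\label{def:move}
We say that $G'$ arises from $G$ by an \emph{$(\omega,b)$-move at} a cut $\sigma$ if

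\noindent(M1) every arc of $A(G)\setminus A(G')$ is $(\sigma,\omega_\sigma)$-inner;

\noindent(M2) $f_{G'}(\sigma)<k$, and $f_{G'}\ge f_{G'}(\sigma)$ on $\cL(\sigma)$;

\noindent(M3) $f_{G'}\ge b$ on $\cU(\omega_\sigma)$, and $d^-_{G'}(v)\ge 2k+b-2$ for all $v\notin Y(\sigma)$;

\noindent(M4) $G'$ is $(\sigma,\omega)$-safe over $G$.

\noindent We call $G'$ a \emph{$(\mu,\omega,b)$-successor} of $G$ if it arises from $G$ by a finite, possibly empty, sequence of arc additions and $(\omega,b)$-moves at cuts in $\cL(\mu)$.
\end{definition}

A $(\mu,\omega_\mu,b)$-successor is a $(\mu,\omega,b)$-successor, since $(\omega_\mu)_\sigma=\omega_\sigma$ for $\sigma\le\mu$. A successor also remains one when $\mu$ is replaced by a larger cut.

\begin{claim}\label{cl:moves}
Let $G'$ be a $(\mu,\omega,b)$-successor of $G$.

\noindent(i) $G'$ is $(\mu,\omega)$-safe over $G$.

\noindent(ii) If $f_G\ge\gamma$ on $\cL(\mu)$, then $f_{G'}\ge\gamma$ on $\cL(\mu)$.

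\noindent(iii) If $f_G\ge b$ on the proper cuts in $\cU(\omega)$, then $f_{G'}\ge b$ on these cuts.

\noindent(iv) If $|X(\mu)\setminus Y(\omega)|\le b$, then $G'$ is $(\mu,\omega)$-cosafe over $G$.
\end{claim}

\begin{proof}
By transitivity we may assume that $G'$ arises by one move, at $\sigma\in\cL(\mu)$. Then (i) follows from (M4). By (M1), (M2) and Lemma \ref{lem:uncross},
\begin{equation}\label{eq:join}
f_G(\rho\vee\sigma)\le f_{G'}(\rho)\quad\text{whenever }X(\rho)\cap X(\sigma)\ne\emptyset.
\end{equation}

For (ii), suppose that $\rho\in\cL(\mu)$ and $f_{G'}(\rho)<\gamma$. Put $\rho^*=\rho\vee\sigma$ if $X(\rho)$ meets $X(\sigma)$, and otherwise take $\rho^*$ from (M4). In both cases $\rho^*\in\cL(\mu)$ and $f_G(\rho^*)<\gamma$.

For (iii), suppose that $\rho\in\cU(\omega)$ is proper and $f_{G'}(\rho)<b$. By (M3), $Y(\rho)$ meets $Y(\sigma)$. Define $\rho^*$ in the same way. In both cases $\rho^*$ is proper, $\rho^*\ge\omega$ and $f_G(\rho^*)<b$.

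For (iv), let $\emptyset\ne Y(\rho)\subseteq V\setminus Y(\omega)$ and $f_{G'}(\rho)<k$. If $X(\rho)$ misses $X(\sigma)$, then by (M1) no deleted arc crosses $\rho$, and we take $\rho^*=\rho$. Otherwise take $\rho^*=\rho\vee\sigma$. By (\ref{eq:join}) we need only check that $Y(\rho)$ meets $Y(\sigma)$. If it does not, then
\[
Y(\rho)\subseteq W(\sigma)\cup(X(\mu)\setminus Y(\omega)),
\]
so $|Y(\rho)|\le k-1+b$ by (M2). Now (M3) and Lemma \ref{lem:basic}(ii) give
\[
f_{G'}(\rho)\ge(2k+b-2)-(k-1+b)+1=k,
\]
a contradiction.
\end{proof}

\subsection{The rerouting lemma}

A \emph{route} is an $(s,t)$-path in the complete digraph on $V$. A route $P$ need not lie in the digraph $H$ under consideration. We write $H-P$ for the digraph with arc set $A(H)\setminus A(P)$. A route $P'$ is an \emph{$(\alpha,\omega)$-rerouting} of $P$ in $H$ if every arc of $A(P')\setminus A(P)$ is an $(\alpha,\omega)$-inner arc of $H$. This relation is transitive.

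\begin{definition}\label{def:feas}
Let $H$ be a digraph, $P$ a route, and $\alpha,\omega$ cuts. Call an arc of $H$ \emph{usable} if it lies on $P$ or is $(\alpha,\omega)$-inner. The tuple $(H,P,\alpha,\omega)$ is \emph{$(a,b)$-feasible} if

\noindent(F1) $f_H(\pi)\ge a$ for $\pi\in\cL(\alpha)$, strictly if a usable arc crosses $\pi$;

\noindent(F2) $f_H(\pi)\ge b$ for $\pi\in\cU(\omega)$, strictly if a usable arc crosses $\pi$;

\noindent(F3) $d^+_H(v)\ge 2k+a-1$ for $v\notin X(\omega)$, strictly if also $v\in X(\alpha)$;

\noindent(F4) $d^-_H(v)\ge 2k+b-1$ for $v\notin Y(\alpha)$, strictly if also $v\in Y(\omega)$.
\end{definition}

Feasibility is preserved when we decrease $a$, $b$ or $\alpha$, increase $\omega$, or replace $P$ by an $(\alpha,\omega)$-rerouting. Indeed, none of these changes creates a new usable arc or a stronger requirement.

\begin{lemma}\label{lem:reroute}
If $(H,P,\alpha,\omega)$ is $(a,b)$-feasible, then $P$ has an $(\alpha,\omega)$-rerouting $P'$ in $H$ such that

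\noindent(R1) $f_{H-P'}\ge a$ on $\cL(\alpha)$ and $f_{H-P'}\ge b$ on $\cU(\omega)$;

\noindent(R2) if $|Y(\omega)\setminus X(\alpha)|\le a$, then $H-P'$ is $(\alpha,\omega)$-safe over $H-P$;

\noindent(R3) if $|X(\alpha)\setminus Y(\omega)|\le b$, then $H-P'$ is $(\alpha,\omega)$-cosafe over $H-P$.
\end{lemma}

The lemma is self-dual, with $s,\alpha,a$ exchanged with $t,\omega,b$. We prove it, for all $s$ and $t$, by induction on $a+b$. The inductive step rests on the following claim, which is proved in the next subsection.

\begin{claim}\label{cl:sweep}
Let $\gamma<k$, and assume that Lemma \ref{lem:reroute} holds for all $(\gamma,b)$-feasible tuples. Let $(H,P,\mu,\omega)$ be $(\gamma+1,b)$-feasible, with $f_{H-P}\ge\gamma$ on $\cL(\mu)$. Let $E$ be the set of arcs in $A(P)\cap A(H)$ that cross $\mu$. Then $P$ has a $(\mu,\omega_\mu)$-rerouting $P'$ in $H$ such that

\noindent(S1) $f_{H-P'}\ge\gamma+1$ on $\cL(\mu)$;

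\noindent(S2) $H-E-P'$ is a $(\mu,\omega,b)$-successor of $H-P$;

\noindent(S3) if $f_{H-P}(\mu)=\gamma$, then $f_{H-E-P'}(\rho)\ge f_{H-P}(\rho\vee\mu)$ for every cut $\rho$ with $X(\rho)\cap X(\mu)\ne\emptyset$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:reroute}]
If $a=b=0$, take $P'=P$. Now assume the lemma for all smaller values of $a+b$.

Apply Claim \ref{cl:sweep} with $\mu=\alpha$ for $\gamma=0,\dots,a-1$ in turn, restoring the arcs of $E$ to the digraph each time. This gives a rerouting $P''$ such that $f_{H-P''}\ge a$ on $\cL(\alpha)$ and $H-P''$ is an $(\alpha,\omega,b)$-successor of $H-P$. By Claim \ref{cl:moves}(i) and (iv), $P''$ satisfies (R2) and (R3).

The tuple $(H,P'',\alpha,\omega)$ is still $(a,b)$-feasible. The dual argument gives a rerouting $P'$ of $P''$ with $f_{H-P'}\ge b$ on $\cU(\omega)$, which satisfies (R2) and (R3) with $P''$ in place of $P$. By transitivity it satisfies them for $P$. By the dual of Claim \ref{cl:moves}(iii), $f_{H-P'}\ge a$ on the proper cuts in $\cL(\alpha)$. The other cuts in $\cL(\alpha)$ are crossed by no arc, so they have value at least $a$ by (F1). Hence (R1) holds.
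\end{proof}

\subsection{Raising the least value by one}

\begin{proof}[Proof of Claim \ref{cl:sweep}]
Replacing $\omega$ by $\omega_\mu$, we may assume that $Y(\omega)\cap Y(\mu)=\emptyset$. We record three facts about $E$.

\smallskip
\noindent(E1) An arc of $E$ crosses $\pi\in\cL(\mu)$ exactly when its tail lies in $X(\pi)$.

\noindent(E2) No arc of $E$ crosses a cut in $\cU(\omega)$ or is $(\mu,\omega)$-inner. In particular, an arc of $E$ that has left the route never returns to it under $(\mu,\omega)$-rerouting.

\noindent(E3) The arcs of $E$ have distinct tails, all in $X(\mu)$, and their heads lie in $Y(\mu)$.
\smallskip

First we show that (S3) follows from (S2). Suppose $f_{H-P}(\mu)=\gamma$. Then $f_{H-E-P'}(\mu)\le f_{H-E}(\mu)=\gamma$, while $f_{H-E-P'}\ge\gamma$ on $\cL(\mu)$ by Claim \ref{cl:moves}(ii). The arcs of $H-P$ missing from $H-E-P'$ lie in $A(P')\setminus A(P)$, so their heads are outside $Y(\mu)$. Thus Lemma \ref{lem:uncross} gives (S3).

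We prove the claim by induction on $|\cL(\mu)|$. If $\cL(\mu)=\emptyset$, then $E=\emptyset$ and we take $P'=P$. Assume now that $\mu\in\cL(\mu)$. Call a route $Q$ \emph{good} if it is a $(\mu,\omega)$-rerouting of $P$ in $H$, if $f_{H-Q}(\mu)>\gamma$, and if $H-E-Q$ is a $(\mu,\omega,b)$-successor of $H-P$.

\medskip
\textbf{Step 1.} There is a good route.

If $f_{H-P}(\mu)>\gamma$, then $P$ is good. Suppose that $f_{H-P}(\mu)=\gamma$, and put $H'=H-E$. Then $f_{H'}(\mu)=\gamma$, and $f_{H'}\ge f_{H-P}\ge\gamma$ on $\cL(\mu)$. Choose a minimal $\sigma\in\cL(\mu)$ with $f_{H'}(\sigma)=\gamma$. Thus
\begin{equation}\label{eq:min}
f_{H'}(\pi)\ge\gamma+1\quad\text{for all }\pi\in\cL(\sigma)\setminus\{\sigma\}.
\end{equation}
The digraph $H'[X(\sigma)]$ is strongly connected. Otherwise some nonempty $S\subsetneq X(\sigma)$ sends no arc of $H'$ to $X(\sigma)\setminus S$. The cut $(S,\,Y(\sigma)\cup(X(\sigma)\setminus S))$ then has value at most $\gamma$, contrary to (\ref{eq:min}).

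We have $f_{H-P}(\sigma)=f_{H'}(\sigma)=\gamma$, so every arc of $A(P)\cap A(H)$ that crosses $\sigma$ lies in $E$. There is such an arc, since $f_H(\sigma)\ge\gamma+1$ by (F1). It is usable, so (F1) gives $f_H(\sigma)\ge\gamma+2$. Hence there are at least two such arcs.

Let $e,e'$ be two of them, with $e$ before $e'$ on $P$, and let $u,u'$ be their tails. Follow $P$ from $s$ to $u$, then a path of $H'[X(\sigma)]$ from $u$ to $u'$, and then $P$ from $u'$ to $t$. This walk contains a route $P_1$, and $e\notin A(P_1)$.

We check that $(H',P_1,\sigma,\omega_\sigma)$ is $(\gamma,b)$-feasible. No arc of $A(P_1)\cap A(H')$ crosses $\sigma$, and no $(\sigma,\omega_\sigma)$-inner arc does. Together with (\ref{eq:min}), this gives (F1). Every usable arc of the new tuple is usable for $(H,P,\mu,\omega)$, so (F2) follows from (E2). Conditions (F3) and (F4) follow from (E3), because $\gamma+1$ has been lowered to $\gamma$ and $Y(\mu)\subseteq Y(\sigma)$.

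Let $P_2$ be the rerouting given by Lemma \ref{lem:reroute} for this tuple. We show that $G'=H'-P_2$ arises from $G=H-P$ by an $(\omega,b)$-move at $\sigma$. Every arc of $A(G)\setminus A(G')$ lies in $A(P_2)\setminus A(P)$, which gives (M1). Since $f_{G'}(\sigma)\le\gamma<k$, conditions (M2) and (M3) follow from (R1) and (F4).

For (M4), note that the arcs of $G$ missing from $H'-P_1$ have their tails in $X(\sigma)$. So $H'-P_1$ is $(\sigma,\omega)$-safe over $G$, with $\rho^*=\rho$. Moreover,
\[
|Y(\omega_\sigma)\setminus X(\sigma)|\le|W(\sigma)|\le\gamma,
\]
so by (R2), $G'$ is $(\sigma,\omega_\sigma)$-safe over $H'-P_1$. Now (M4) follows by transitivity.

Finally, $P_2$ is a $(\mu,\omega)$-rerouting of $P$. It avoids $e$ by (E2), and none of its new arcs crosses $\mu$. Hence $f_{H-P_2}(\mu)>\gamma$, and $P_2$ is good.

\medskip
\textbf{Step 2.} Some good route satisfies (S1).

For a good route $Q$, let $\mathcal T(Q)=\{\pi\in\cL(\mu):f_{H-Q}(\pi)\le\gamma\}$, and let $Z(Q)$ be the set of tails of the arcs in $E\setminus A(Q)$. By Claim \ref{cl:moves}(ii), $f_{H-E-Q}\ge\gamma$ on $\cL(\mu)$. Hence (E1) shows that, for $\pi\in\cL(\mu)$,
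\begin{equation}\label{eq:tight}
\pi\in\mathcal T(Q)\iff f_{H-E-Q}(\pi)\le\gamma\ \text{ and }\ X(\pi)\cap Z(Q)=\emptyset.
\end{equation}
Choose a good route $Q$ with $p(\mathcal T(Q))$ as small as possible. Suppose that $\mathcal T(Q)\ne\emptyset$, and let $\nu$ be a maximal member. Since $Q$ is good, $\nu\ne\mu$.

Obtain $H_1$ from $H$ by deleting the arcs of $E$ whose tails are outside $X(\nu)$. By (\ref{eq:tight}), the other arcs of $E$ lie on $Q$. Therefore
\[
H_1-Q=H-E-Q\qquad\text{and}\qquad f_{H_1-Q}(\nu)=\gamma.
\]
The tuple $(H_1,Q,\nu,\omega)$ is $(\gamma+1,b)$-feasible. Indeed, by (E1) and (E2) the deleted arcs cross no cut in $\cL(\nu)\cup\cU(\omega)$. By (E3) their heads lie in $Y(\nu)$, so (F4) is unaffected. Their tails are distinct vertices of $X(\mu)\setminus X(\nu)$, where (F3) no longer asks for a strict inequality.

As $|\cL(\nu)|<|\cL(\mu)|$, the claim holds for this tuple. Let $Q'$ be the resulting route, let $E_1$ be the set of arcs in $A(Q)\cap A(H_1)$ that cross $\nu$, and put $G_1=H_1-E_1-Q'$. Then $G_1$ is a $(\nu,\omega,b)$-successor of $H-E-Q$. Every arc of $E$ that lies in $H_1$ belongs to $E_1$, so $G_1\subseteq H-E-Q'$. Also, $Q'$ is a $(\mu,\omega)$-rerouting of $Q$, and none of its new arcs crosses $\mu$. Hence $Q'$ is good. By (E2), $Z(Q)\subseteq Z(Q')$.

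Let $\rho\in\mathcal T(Q')$. By (\ref{eq:tight}), $f_{G_1}(\rho)\le\gamma$ and $X(\rho)\cap Z(Q)=\emptyset$. Moreover $\rho\not\le\nu$, since (S1) gives $f_{H-Q'}\ge f_{H_1-Q'}>\gamma$ on $\cL(\nu)$.

If $X(\rho)$ met $X(\nu)$, then (S3) would give $f_{H-E-Q}(\rho\vee\nu)\le\gamma$. By (\ref{eq:tight}), $\rho\vee\nu$ would lie in $\mathcal T(Q)$, contrary to the maximality of $\nu$. So $X(\rho)\cap X(\nu)=\emptyset$. By Claim \ref{cl:moves}(i), there is a cut $\rho^*\le\rho$ with $X(\rho^*)\ne\emptyset$ and $f_{H-E-Q}(\rho^*)\le\gamma$. By (\ref{eq:tight}), $\rho^*\in\mathcal T(Q)$.

Now take any family of cuts $\rho\in\mathcal T(Q')$ with pairwise disjoint sets $X(\rho)$. Replacing each $\rho$ by $\rho^*$ and adding $\nu$ gives a larger such family in $\mathcal T(Q)$. Thus $p(\mathcal T(Q'))<p(\mathcal T(Q))$, a contradiction. Hence $\mathcal T(Q)=\emptyset$, and $P'=Q$ satisfies (S1) and (S2).
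\end{proof}

\subsection{Construction of the paths $P_1,\dots,P_m$}

\begin{claim}\label{cl:one}
If $D$ is strongly $(k+1)$-connected and $\delta^0(D)\ge3k$, then $D$ has an $(s,t)$-path $P$ such that $D-P$ is strongly $k$-connected.
\end{claim}

\begin{proof}
Say that an $(s,t)$-path $P$ of $D$ \emph{protects} $S\subseteq V$ if $f_{D-P}(\pi)\ge k$ for every proper cut $\pi$ with $Y(\pi)\subseteq S$. Every $(s,t)$-path protects $\emptyset$. By Lemma \ref{lem:basic}(iii), it suffices to find a path that protects $V$. So suppose that some path protects $S$, and let $r\in V\setminus S$. We find a path that protects $S\cup\{r\}$.

Put $\alpha=(V\setminus\{r\},\{r\})$ and $\omega=(\emptyset,S)$. Then $\cL(\alpha)$ consists of the proper cuts $\pi$ with $r\in Y(\pi)$. Let $\gamma\le k$ be the largest integer for which some path $P$ protects $S$ and satisfies $f_{D-P}\ge\gamma$ on $\cL(\alpha)$. If $\gamma=k$ we are done, so suppose $\gamma<k$. Among these paths choose $P$ to minimize $p(\mathcal T(P))$, where
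\[
\mathcal T(P)=\{\pi\in\cL(\alpha):f_{D-P}(\pi)=\gamma\}.
\]
This family is nonempty by the choice of $\gamma$. Let $\nu$ be a maximal member. Since $d^-_{D-P}(r)\ge3k-1$, Lemma \ref{lem:basic}(ii) gives $|Y(\nu)|\ge2k+1$.

Every proper cut has value at least $k+1$ in $D$. The cuts in $\cL(\nu)$ are proper, and a cut in $\cU(\omega_\nu)$ that is not proper contains $Y(\nu)$ in its wall. As $\delta^0(D)\ge3k$, the tuple $(D,P,\nu,\omega_\nu)$ is therefore $(\gamma+1,k)$-feasible. Let $E$ and $P'$ be given by Claim \ref{cl:sweep}. Then $P'$ is a path of $D$, and both $D-E-P'$ and $D-P'$ are $(\nu,\omega,k)$-successors of $D-P$. By Claim \ref{cl:moves}(ii) and (iii), with $\mu=\alpha$, we have $f_{D-P'}\ge\gamma$ on $\cL(\alpha)$, and $P'$ protects $S$.

Let $\rho\in\mathcal T(P')$. By (S1), $\rho\not\le\nu$. By (S3) and the maximality of $\nu$, the sets $X(\rho)$ and $X(\nu)$ are disjoint. Claim \ref{cl:moves}(i) then gives $\rho^*\in\mathcal T(P)$ with $\rho^*\le\rho$. As at the end of Step 2, it follows that $p(\mathcal T(P'))<p(\mathcal T(P))$, a contradiction.
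\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $D_0=D$. Let $1\le i\le m$, and suppose that $D_{i-1}=D-\bigcup_{j<i}A(P_j)$ is strongly $(k+m-i+1)$-connected. Deleting the arcs of a path lowers each in- and out-degree by at most one, so
\[
\delta^0(D_{i-1})\ge3(k+m-1)-(i-1)\ge3(k+m-i).
\]
If $s_i=t_i$, let $P_i$ be the trivial path. Otherwise apply Claim \ref{cl:one} to $D_{i-1}$, with $k+m-i$ in place of $k$, to obtain an $(s_i,t_i)$-path $P_i$. In both cases $D_i=D_{i-1}-A(P_i)$ is strongly $(k+m-i)$-connected. The paths $P_1,\dots,P_m$ are arc-disjoint, and $D_m$ is strongly $k$-connected.

Finally, a strongly $3(k+m-1)$-connected digraph satisfies both hypotheses of the theorem, since $3(k+m-1)\ge k+m$.
\end{proof}

\section{Concluding remark}

Our proof uses the semidegree condition only to rule out cuts of small value with a small side. We have not been able to remove it, although Theorem \ref{thm:mader} shows that it is unnecessary when $k=1$.

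\begin{conjecture}
For any two vertices $s,t$ of a strongly $(k+1)$-connected digraph $D$, there is an $(s,t)$-path $P$ such that $D-A(P)$ is strongly $k$-connected.
\end{conjecture}

By Theorem \ref{thm:main}, a strongly connected subdigraph through any $m$ prescribed vertices can be removed, with a bound that does not depend on the order of $D$. For a spanning subdigraph, the bound in Corollary \ref{cor} does depend on the order. Thus we do not settle the full vertex-connectivity version of Theorem \ref{thm:bjlw}, which we expect to take the following form.

\begin{conjecture}
There is a constant $c$ such that every strongly $ckq$-connected digraph has $q$ arc-disjoint strongly $k$-connected spanning subdigraphs.
\end{conjecture}

\end{document}
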